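\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ev}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Define}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\newcounter{counter}
\theoremstyle{definition}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[counter]{Proposition}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{definition}[counter]{Definition}
\newtheorem{corollary}[counter]{Corollary}
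\newtheorem{example}[counter]{Example}
\newtheorem{remark}[counter]{Remark}

\begin{document}
\title{A characterisation of the definable sets of quantum probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
That an individual probability is a real number follows from a few algebraic axioms and one infinitary axiom, $\omega$-completeness. We ask which \emph{combinations} of probabilities occur in quantum theory, and whether these can be described without an infinitary ingredient.

We answer this for two standard ways of putting finitely many constraints on a quantum system: equations in the logic of Birkhoff and von Neumann, and the statistics of a Bell experiment on a tensor product of Hilbert spaces. In both cases the sets of probabilities that can be defined are exactly the effectively analytic convex sets.

It follows that the rules of inference valid in Hilbert space form a $\Pi^1_1$-complete set, and so have no effective axiomatisation. It also follows that, for a fixed number of measurements and outcomes, the set $C_{qs}$ of quantum correlations is not a Borel set, and that its membership problem for rational points is $\Sigma^1_1$-complete.
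\end{abstract}

\section{Introduction}

Quantum theory is, among other things, a rule that says which probabilities can occur together. Much work on its foundations tries to state this rule without mentioning Hilbert spaces. For a single probability there is a satisfying answer. Westerbaan, Westerbaan and van de Wetering~\cite{www} showed that an effect monoid with more than two elements and no zero divisors is the interval $[0,1]$, provided that it is \emph{$\omega$-complete}, meaning that increasing sequences have suprema. This is the only one of their axioms that is not finitary. They asked whether it can be weakened, and they proposed to use their theorem to reconstruct quantum theory. The reconstruction that followed~\cite{reconstruction} again assumes the existence of suprema.

Here we take up a question that lies behind both of these. Exactly which constraints does quantum theory place on finitely many probabilities, and could finitary principles produce the same constraints? There are two traditional ways to make this precise.

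The first uses quantum logic~\cite{bvn}. We impose finitely many logical equations on some events, and ask which probabilities the events can then have. Classically the answer is a polytope, but in Hilbert space it need not even be closed~\cite{pitowsky}. The laws of this logic have been sought for a long time~\cite{hardingwang,megill}. Fritz~\cite{fritz}, building on Slofstra~\cite{slofstra2}, proved that implications between equations are undecidable, and that the full first-order theory is not recursively axiomatisable. The valid implications of the form he considers can still be enumerated, so his result leaves room for a complete calculus of inference rules. That countable suprema are a real restriction here was recently shown by Higuchi~\cite{higuchi}, who found an orthomodular lattice that embeds in no $\sigma$-complete one.

The second uses Bell experiments. Two parties measure their halves of a vector in $H\otimes K$, and we ask for the set $C_{qs}$ of all resulting statistics~\cite{tsirelson}. This set is not closed~\cite{slofstra1}, and it is larger than its finite-dimensional counterpart~\cite{coladangelo}. Membership in sets of quantum correlations is undecidable, even for a fixed size of experiment~\cite{fms}. Approximating the value of a nonlocal game is as hard as the halting problem~\cite{mipre}, and deciding whether the value is exactly $1$ is $\Pi^0_2$-complete~\cite{mny}. All these lower bounds lie in the arithmetical hierarchy. As far as we know, it had not been excluded that $C_{qs}$ is a Borel set of low rank.

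We show that the two questions have the same answer. The sets of probabilities that arise are plainly convex. They are also effectively analytic, because they are defined by asserting the existence of some infinite matrices. Our main result is that \emph{every} subset of $[0,1]^n$ with these two properties arises.

Consequently there is no complete effective calculus for the rules of quantum logic. Nor can $C_{qs}$ be obtained from polynomial inequalities by countable unions and intersections, however often these are iterated. In this sense the quantifier ``there is a state and there are measurements'' cannot be eliminated.

In both settings a single decreasing sequence of effects is responsible. In logic it is the sequence $a,a^2,\dotsc$, whose infimum is the \emph{floor} used throughout~\cite{www}. In a Bell experiment it is a sequence of projections whose probabilities must tend to zero because the state is countably additive. So $\omega$-completeness has consequences for finite quantum experiments that no effective finitary theory reproduces.

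Several of our tools are borrowed. Simulating machines by maps of a cube goes back to~\cite{moore,koiran}. Our encoding of polynomial equations uses the Mermin--Peres square~\cite{mermin,peres} and is in the spirit of~\cite{slofstra2,fritz}. Forcing a state to contain a rescaled copy of itself by a tilted CHSH test is an idea of Coladangelo and Stark~\cite{coladangelo}. Hiding unwanted statistics with random signs is familiar from zero-knowledge proofs, see~\cite{coudron}.

\section{Preliminaries}

We start by fixing the three notions that appear in our theorems. Hilbert spaces are complex, and C$^*$-algebras are unital. A \Define{symmetry} is a self-adjoint unitary. Projections $p$ correspond to symmetries $2p-1$.

\begin{definition}
An \Define{effect} on a Hilbert space $H$ is an operator $0\leq a\leq1$. A decreasing sequence of effects has an infimum, which is also its strong limit. In particular $a$ has a \Define{floor} $\floor{a}\equiv\bigwedge_n a^n$. The projections on $H$ form the \Define{Hilbert lattice} of $H$, with
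\[
p^\perp=1-p,\qquad p\wedge q=\floor{pqp},
\]
and $p\vee q=(p^\perp\wedge q^\perp)^\perp$.
\end{definition}

\begin{definition}
A \Define{theory} $\Gamma$ is a finite set of equations between terms in $\wedge,\vee,(\ )^\perp,0,1$. A \Define{model} of $\Gamma$ is a solution in a Hilbert lattice. A \Define{rule} (or quasi-identity) $\Gamma\Rightarrow s=t$ is \Define{valid} when $s=t$ holds in every model of $\Gamma$.

Given distinguished variables $y,p_1,\dotsc,p_n$, we write $\Pr(\Gamma)\subseteq[0,1]^n$ for the set of all vectors
\[
\bigl(\ev{\xi,p_1\xi},\dotsc,\ev{\xi,p_n\xi}\bigr)
\]
obtained from a model and a unit vector $\xi$ with $y\xi=\xi$.
\end{definition}

\begin{example}
If $\Gamma$ forces all its variables to commute, then $\Pr(\Gamma)$ is a polytope with vertices in $\{0,1\}^n$. For $\Gamma=\{y\wedge p_1=0\}$ we get $\Pr(\Gamma)=[0,1)$.
\end{example}

\begin{definition}
Let $Q_k\subseteq\R^{64k^2}$ be the set of \Define{quantum correlations} with $k$ measurements per party and $8$ outcomes per measurement. These are the arrays
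\[
\ev{\psi,(P^i_a\otimes R^j_b)\psi}\qquad(1\leq i,j\leq k,\ 1\leq a,b\leq8),
\]
where $H$ and $K$ are separable Hilbert spaces, $\psi\in H\otimes K$ is a unit vector, and $(P^i_a)_a$ and $(R^j_b)_b$ are families of projections with sum $1$. We say that $H$ belongs to Alice and $K$ to Bob.

A \Define{slice} of $Q_k$ is its preimage under an injective affine map $\R^n\to\R^{64k^2}$. The slice is \Define{rational} when the map has rational coefficients.
\end{definition}

\begin{remark}
The usual name of $Q_k$ is $C_{qs}(k,8)$. By purification and Naimark dilation, mixed states and unsharp measurements give the same set. Repeating a measurement shows that $Q_k$ is a rational slice of $Q_{k+1}$.
\end{remark}

\begin{definition}
A subset of $\R^n$ or $\N$ is \Define{effectively analytic}, or $\Sigma^1_1$, when it is defined by an arithmetical condition preceded by existential quantifiers over sequences of numbers. Complements of such sets are called $\Pi^1_1$. Allowing a real parameter in the condition gives the \Define{analytic} sets.
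\end{definition}

We use only standard facts about these classes, for which we refer to~\cite{moschovakis}. The main one is Kleene's normal form theorem, in the following shape.

\begin{proposition}\label{prop:kleene}
Let $X\subseteq[0,1]^n$ be $\Sigma^1_1$. There is a decidable set $\cT$ of finite words over the alphabet $\{0,1\}^{n+1}$ such that $x\in X$ if and only if some infinite word $\alpha_0\alpha_1\dotsm$ satisfies:
\begin{enumerate}
\item all its prefixes lie in $\cT$;
\item $\alpha_j(n+1)=1$ for infinitely many $j$; and
\item $x_i=\sum_j\alpha_j(i)2^{-j-1}$ for $i=1,\dotsc,n$.
\end{enumerate}
A program for $\cT$ can be computed from a definition of $X$.
\end{proposition}
\begin{proof}
The set of binary expansions of points of $X$ is $\Sigma^1_1$. By Kleene's theorem it has the form $\{\gamma;\ \exists\beta\in\N^\N\ \forall j\ R(\gamma|j,\beta|j)\}$ with $R$ decidable. Write $\gamma$ on the first $n$ tracks and $0^{\beta_0}10^{\beta_1}1\dotsm$ on the last. Let $\cT$ check $R(\gamma|j,\beta|j)$ for those $j$ for which $\beta|j$ has been written out.
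\end{proof}

\section{Overview}

We will prove the following two characterisations.

\begin{theorem*}
A set $X\subseteq[0,1]^n$ equals $\Pr(\Gamma)$ for some theory $\Gamma$ if and only if it is convex and effectively analytic (see Theorem~\ref{thm:logic}).
\end{theorem*}

\begin{theorem*}
A set $X\subseteq\R^n$ is a rational slice of some $Q_k$ if and only if it is bounded, convex and effectively analytic (see Theorem~\ref{thm:bell}).
\end{theorem*}

From these we obtain:
\begin{itemize}
\item The set of valid rules is $\Pi^1_1$-complete.
\item A probability can be pinned down by a theory if and only if it is hyperarithmetical.
\item For large $k$, the set $Q_k$ is complete analytic, and its set of rational points is $\Sigma^1_1$-complete.
\item For each $n$, a single $Q_k$ has all bounded analytic convex subsets of $\R^n$ among its slices.
\end{itemize}

Section~\ref{sec:basic} contains the easy halves of the theorems and some elementary lemmas. In Section~\ref{sec:boxes} we describe a $\Sigma^1_1$ set by a recurrence property of a map on a cube, and we show that recurrence is equivalent to a certain series reaching its largest possible sum. In Section~\ref{sec:tests} we reduce polynomial equations between operators to equations saying that some projections add up to $1$. Section~\ref{sec:floors} enforces recurrence in two ways, with a floor and with a density operator. Section~\ref{sec:bell} turns the second of these into a Bell experiment in which all statistics are prescribed. The pieces are put together in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} lists some remaining questions.

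\section{Basic results}\label{sec:basic}

\begin{lemma}\label{lem:upper}
The sets $\Pr(\Gamma)$ and $Q_k$ are convex and $\Sigma^1_1$. The set of valid rules is $\Pi^1_1$, and a rule is valid as soon as it holds in the Hilbert lattice of $\ell^2$.
\end{lemma}
\begin{proof}
Since $p\wedge q$ is the strong limit of $(pqp)^n$, the lattice operations commute with direct sums, with restriction to a reducing subspace, and with $p\mapsto p\otimes1$. Direct sums give convexity, also for $Q_k$.

Each vector of a model lies in a separable reducing subspace. After restricting to it and tensoring with $\ell^2$, we may take every Hilbert space to be $\ell^2$. The statements ``$p$ is a projection'' and ``$r=p\wedge q$'' are arithmetical in the matrix entries, and so are the values of inner products. Hence membership in $\Pr(\Gamma)$, membership in $Q_k$ and failure of a rule are all $\Sigma^1_1$.
\end{proof}

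The next lemma is classical~\cite{rubin}. It matters to us that $X$ need not be closed.

\begin{lemma}\label{lem:barycentre}
If a bounded random vector $z$ lies almost surely in a convex set $X\subseteq\R^n$, then its mean lies in $X$.
\end{lemma}
\begin{proof}
Use induction on the dimension of $X$, the case of a point being clear. The mean $x$ lies in the affine hull of $X$. Suppose $x\notin X$. Then there is an affine function $\ell$, not constant on that hull, with $\ell\geq0$ on $X$ and $\ell(x)\leq0$. So $\ell(z)=0$ almost surely. The induction hypothesis for $X\cap\ell^{-1}(0)$ now gives $x\in X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:intertwine}
Let $M$ and $M'$ each be a $d$-tuple of commuting self-adjoint operators, and suppose $M_iV=VM_i'$ for all $i$. Then $g(M)V=Vg(M')$ for every bounded Borel function $g$ on $\R^d$.
\end{lemma}
\begin{proof}
The identity holds for polynomials. It passes to uniform limits on a cube containing both joint spectra, and then to bounded pointwise limits.
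\end{proof}

\begin{lemma}\label{lem:angle}
For an effect $h$, the matrices
\[
q\equiv\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q'\equiv\begin{pmatrix}1-h&\sqrt{h-h^2}\\\sqrt{h-h^2}&h\end{pmatrix}
\]
are projections with $(q-q')^2=h\otimes1$.
\end{lemma}
\begin{proof}
All entries commute, so this is a calculation with scalar $2\times2$ matrices.
\end{proof}

For operators $a$ on $H$ and $b$ on $K$ we write $a\psi$ and $b\psi$ for $(a\otimes1)\psi$ and $(1\otimes b)\psi$. The following is a standard observation about perfectly correlated measurements, cf.~\cite{paulsen}.

\begin{lemma}\label{lem:mirror}
Let $\psi\in H\otimes K$ be a unit vector. Let $\rho$ be its reduced density operator on $H$, and $H_\rho$ the closure of the range of $\rho$.
\begin{enumerate}
\item $a\psi=0$ if and only if $a$ vanishes on $H_\rho$.
\item If $a\psi=b\psi$ with $b$ self-adjoint, then $aH_\rho\subseteq H_\rho$ and $a\rho=\rho a^*$.
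\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 follows from $\norm{a\psi}^2=\tr(a\rho a^*)$. For point 2, let $p$ project onto $H_\rho$. Then $p^\perp a\psi=bp^\perp\psi=0$, so $aH_\rho\subseteq H_\rho$. Moreover, for every $c$ on $H$,
\[
\tr(ca\rho)=\ev{\psi,cb\psi}=\ev{a\psi,c\psi}=\tr(c\rho a^*).\qedhere
\]
\end{proof}

\section{Boxes, runs and weights}\label{sec:boxes}

There are no operators in this section. We translate Proposition~\ref{prop:kleene} into a statement about a map that is simple enough to be described by polynomial equations.

\begin{definition}
A \Define{box} is a product of closed intervals with rational endpoints, where single points count as intervals. A \Define{box system} $(K,f,I)$ consists of:
\begin{itemize}
\item a union $K\subseteq[0,1]^d$ of finitely many disjoint boxes;
\item a map $f\colon K\to\R^d$ whose coordinates are, on each box, quotients of rational polynomials with a denominator that has no zero on that box; and
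\item a union $I$ of some of the boxes, with $f(K)\cap I=\emptyset$.
\end{itemize}
A \Define{run} is an infinite sequence $z_0,z_1,\dotsc$ in $K$ with $z_{t+1}=f(z_t)$. It is \Define{initial} when $z_0\in I$. Its \Define{input} consists of the first $n$ coordinates of $z_0$.
\end{definition}

\begin{proposition}\label{prop:recurrent}
Let $X\subseteq[0,1]^n$ be $\Sigma^1_1$. There is a box system, and a union $F$ of its boxes that is disjoint from $I$, such that $X$ is the set of inputs of the initial runs that visit $F$ infinitely often.
\end{proposition}
\begin{proof}
Take $\cT$ as in Proposition~\ref{prop:kleene}. Counter machines compute all computable functions~\cite{minsky}, so there is a deterministic counter machine with a one-way input tape that does the following. It reads the letters one at a time and stores the word read so far. It halts if this word is not in $\cT$. Otherwise it goes on to the next letter, passing once through a special \emph{flag state} if the last letter read ends in $1$. The machine begins with empty counters, in a separate start state that only jumps to the next state and is never entered again.

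Number the letters $0,\dotsc,N-1$. We represent a configuration by a point with the following coordinates:
\begin{itemize}
\item $n$ registers $r_1,\dotsc,r_n\in[0,1]$;
\item a rational number naming the control state;
\item $2^{-c}$ for each counter, where $c$ is its content;
\item a tape coordinate $\theta\in[0,1]$.
\end{itemize}
Incrementing a counter halves its coordinate. A test for zero uses two boxes, on which that coordinate lies in $\{1\}$ and in $[0,\frac12]$ respectively. On the second of these the counter can be decremented by doubling.

A reading state has one box for each letter $a$, given by $2a\leq2N\theta\leq2a+1$. On it we apply
\[
\theta\mapsto2N\theta-2a,\qquad r_i\mapsto2r_i-a(i).
\]
In every case the control state is updated as the program dictates. Halting states get no box. This defines $K$ and $f$. Let $I$ be the box of the start state, with all counters empty, and let $F$ consist of the boxes of the flag state.

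An initial run follows a computation that does not halt. As $\cT$ is decidable, this computation reads an infinite word $\alpha$, all of whose prefixes lie in $\cT$. If $x$ is the input of the run, then after $l$ letters
\[
\textstyle r_i=2^l\bigl(x_i-\sum_{j<l}\alpha_j(i)2^{-j-1}\bigr).
\]
Since this stays in $[0,1]$, the $i$-th track of $\alpha$ is a binary expansion of $x_i$. So $x\in X$ if the run visits $F$ infinitely often.

Conversely, let $\alpha$ witness $x\in X$. Starting with $r=x$ and $\theta=\sum_j2\alpha_j(2N)^{-j-1}$ gives a run that reads $\alpha$, and it visits $F$ infinitely often.
\end{proof}

For Bell experiments we need to express recurrence by a single number.

\begin{definition}
Let $W$ be a union of boxes of a box system. Put $b(z)\equiv1$ for $z\in W$ and $b(z)\equiv\frac12$ otherwise. The \Define{weight} of a run is
\[
\sum_{t=0}^\infty w_t,\qquad\text{where}\quad w_t\equiv b(z_0)\dotsm b(z_{t-1}),\quad w_0\equiv1.
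\]
\end{definition}

\begin{proposition}\label{prop:weight}
Let $X\subseteq[0,1]^n$ be $\Sigma^1_1$. There is a box system with a set $W$ such that every initial run has weight at most $3$, and $X$ is the set of inputs of the initial runs of weight exactly $3$.
\end{proposition}
\begin{proof}
Add a coordinate $s$ to the system of Proposition~\ref{prop:recurrent}, replacing each box $B$ by $B\times\{1\}$ and $B\times[0,\frac12]$. The new initial set is $I\times\{1\}$, and $W\equiv F\times[0,\frac12]$. The new map is
\[
(z,s)\mapsto
\begin{cases}
(z,\ s/(1-s))&\text{on }W,\\
(f(z),\ s/2)&\text{elsewhere.}
\end{cases}
\]
Along an initial run $v_t\equiv1/s_t$ is a positive integer. It drops by one at a step in $W$ and doubles at any other step. So the new initial runs are the old ones, except that on each visit to $F$ they wait until $v_t=1$. In particular $w_t\to0$.

For both kinds of step we have
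\[
w_{t+1}(v_{t+1}+2)\ =\ w_t(v_t+2)-w_t.
\]
As $w_0(v_0+2)=3$, the weight equals $3-\lim_tw_tv_t$. If $F$ is visited infinitely often, then $v_t=1$ infinitely often, and the limit is $0$. If not, then $w_tv_t$ is eventually a positive constant.
\end{proof}

\section{Polynomials, qubits and tests}\label{sec:tests}

It is convenient to work with arbitrary polynomial equations between operators. We show here that these can be reduced to equations that involve only the sum of projections.

\begin{definition}
A \Define{presentation} consists of finitely many variables, some of them marked as \Define{sharp}, and finitely many non-commutative $*$-polynomial equations with rational coefficients. A \Define{solution} in a C$^*$-algebra assigns projections to the sharp variables and contractions to the others, such that the equations hold.

A \Define{test space} $(\cV,\cE)$ is a presentation with a set $\cV$ of variables, all sharp, whose equations are $\sum_{v\in E}p_v=1$ for $E\in\cE$. The sets $E\subseteq\cV$ are its \Define{tests}.
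\end{definition}

\begin{remark}\label{rem:tests}
Projections with sum $1$ are pairwise orthogonal. So a test $E$ is equivalent to the lattice equations $\bigvee_{v\in E}p_v=1$ and $p_v\wedge p_w^\perp=p_v$ for distinct $v,w\in E$. In this way every test space is a theory. These are the theories studied in~\cite{fritz}.
\end{remark}

\begin{definition}
A presentation $\Lambda'$ \Define{simulates} a presentation $\Lambda$ when its sharp variables include those of $\Lambda$, and there is an $N$ such that the following hold for every C$^*$-algebra $\cA$.
\begin{enumerate}
\item For each solution of $\Lambda'$ in $\cA$, the values of the sharp variables of $\Lambda$ extend to a solution of $\Lambda$ in $\cA$.
\item For each solution of $\Lambda$ in $\cA$, there is a solution of $\Lambda'$ in $\cA\otimes\mathbb M_N$ in which each sharp variable $p$ of $\Lambda$ has the value $p\otimes1$.
\end{enumerate}
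\end{definition}

\begin{proposition}\label{prop:simulate}
From any presentation one can compute a test space that simulates it.
\end{proposition}
\begin{proof}
Simulation is transitive, so we can proceed in steps. We pass freely between sharp variables and the corresponding symmetries.

\emph{Step 1: making all variables sharp.} For each non-sharp variable $x$ add a variable $x'$ and the equation $x^*x+x'^*x'=1$. The equations now force these variables to be contractions.

Any contraction $x\in\cA$ equals $\frac12(u+u^*)+\frac12(v-v^*)$ for the unitaries
\begin{align*}
u&=\operatorname{Re}x+i\sqrt{1-(\operatorname{Re}x)^2},\\
v&=\sqrt{1-(\operatorname{Im}x)^2}+i\operatorname{Im}x.
\end{align*}
In $\cA\otimes\mathbb M_2$ consider the symmetries $t_u\equiv\bigl(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\bigr)$, $\sigma\equiv t_1$ and $\zeta\equiv\diag(1,-1)$. Then
\[
x\otimes1\ =\ \tfrac12(t_u\sigma+\sigma t_u)+\tfrac12\zeta(t_v\sigma-\sigma t_v).
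\]
So we obtain a simulation by substituting this polynomial, in four new symmetries, for each non-sharp variable.

\emph{Step 2: classical conditions.} Call a condition on projections $p_1,\dotsc,p_l$ \emph{classical} when it says that they commute and satisfy a given Boolean formula. Such a condition can be expressed by tests. Indeed, take a new variable $r_\gamma$ for each satisfying assignment $\gamma\in\{0,1\}^l$, and impose
\[
\textstyle\sum_\gamma r_\gamma=1,\qquad p_i+\sum_{\gamma(i)=0}r_\gamma=1.
\]
Using classical conditions we can give a name to a product of commuting projections, to a product of commuting symmetries, and to a sum of orthogonal projections. It remains to express polynomial equations between symmetries in this way.

Clear the denominators of each equation, double it, and pad it with terms $1+(-1)$ and factors $1$. For suitable $r,L\geq1$, every equation then has the form
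\begin{equation}\label{eq:words}
\sum_{g\in\{0,1\}^r}s_{g,L}\dotsm s_{g,1}\ =\ 0,
\end{equation}
where each $s_{g,l}$ is a variable or $\pm1$.

\emph{Step 3: qubits.} Add symmetries $\sigma_i,\zeta_i$ for $i=0,\dotsc,r$. Require them to commute with the old variables, and with each other when their indices differ. For all $i\neq j$ require that $\sigma_i\sigma_j$ commutes with $\zeta_i\zeta_j$, that $\sigma_i\zeta_j$ commutes with $\zeta_i\sigma_j$, and that
\[
(\sigma_i\sigma_j)(\zeta_i\zeta_j)\ =\ -(\sigma_i\zeta_j)(\zeta_i\sigma_j).
\]
These conditions are classical once the bracketed products are named, and the Pauli matrices on $r+1$ qubits satisfy them. Conversely, cancelling $\sigma_i\zeta_i$ gives $\sigma_j\zeta_j=-\zeta_j\sigma_j$. So in any solution in a non-zero algebra, the new symmetries generate a copy of $\mathbb M_{2^{r+1}}$ that commutes with the old variables.

\emph{Step 4: the equations.} Let $\pi_g$, for $g\in\{0,1\}^r$, be the joint eigenprojections of $\zeta_1,\dotsc,\zeta_r$, and let $R_0\equiv\prod_{i=1}^r\frac12(1+\sigma_i)$. Then $R_0\pi_gR_0=2^{-r}R_0$. Given an equation~\eqref{eq:words}, we can name the symmetries $D_l\equiv\sum_gs_{g,l}\pi_g$, because $\frac12(1+D_l)$ is an orthogonal sum of products of commuting projections.

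Add projections $R_1,\dotsc,R_L$ that commute with $\sigma_0$ and $\zeta_0$. Require that $D_l\sigma_0$ commutes with
\[
\tfrac12(1+\zeta_0)R_{l-1}+\tfrac12(1-\zeta_0)R_l.
\]
Writing both as $2\times2$ matrices over qubit $0$, we see that this says precisely that $R_l=D_lR_{l-1}D_l$. Finally require $R_0R_L=0$. This holds if and only if
\[
R_0D_L\dotsm D_1R_0\ =\ 2^{-r}\Bigl(\sum_gs_{g,L}\dotsm s_{g,1}\Bigr)R_0
\]
vanishes. The sum commutes with $\mathbb M_{2^{r+1}}$, so this is equivalent to~\eqref{eq:words}.
\end{proof}

\section{Floors and density operators}\label{sec:floors}

We now realise box systems by operators. To a box system we associate a presentation $\Lambda_K$ with variables $M_i$, $M_i'$, $c_{B,i}$ and sharp variables $e_B$, where $1\leq i\leq d$ and $B$ ranges over the boxes. Its equations say that the $M_i$ are self-adjoint, that they commute with each other and with the $e_B$, that $\sum_Be_B=1$, and that
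\begin{align*}
e_B(M_i-\lambda)(\lambda'-M_i)&=c_{B,i}^*c_{B,i},\\
e_B\,h(M)M_i'&=e_B\,g(M).
\end{align*}
Here $[\lambda,\lambda']$ is the $i$-th side of $B$, and $f_i=g/h$ on $B$.

In a solution on a Hilbert space the joint spectrum of $M$ lies in $K$, we have $e_B=1_B(M)$, and $M'=f(M)$. We may therefore use $f(M)$, $1_I(M)$, $1_F(M)$ and $1_W(M)$ in further equations. Conversely, any diagonal tuple $M$ whose joint eigenvalues are the points of a run extends to a solution by functions of $M$.

Call a Borel set $N$ \emph{null} when $1_N(M)=0$.

\begin{lemma}\label{lem:null}
Given a solution of $\Lambda_K$, let $V$ be an isometry with $M_iV=Vf_i(M)$ for all $i$. Then preimages under $f$ of null sets are null, almost every point starts a run, and $V^*g(M)V=(g\circ f)(M)$ for bounded Borel functions $g$.
\end{lemma}
\begin{proof}
The formula follows from Lemma~\ref{lem:intertwine}, and taking $g=1_N$ gives the first claim. For the second, apply the first repeatedly to $N=\R^d\setminus K$.
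\end{proof}

One floor is enough to make almost every run recurrent.

\begin{proposition}\label{prop:logic}
Let $X\subseteq[0,1]^n$ be convex and $\Sigma^1_1$. From a definition of $X$ one can compute a theory $\Gamma$ with $\Pr(\Gamma)=X$, such that $y\neq0$ in every model on a non-zero Hilbert space. The theory consists of a test space and one further equation $q\wedge q'=0$.
\end{proposition}
\begin{proof}
Take the box system of Proposition~\ref{prop:recurrent}. Extend $\Lambda_K$ by sharp variables $y,p_1,\dotsc,p_n,q,q'$, by variables $V,U,U',h$, and by the equations
\begin{gather*}
V^*V=U^*U=U'^*U'=1,\qquad M_iV=Vf_i(M),\\
h=\tfrac12\bigl(1_F(M)+V^*hV\bigr),\\
UU^*=q,\qquad U^*q'U=1-h,\\
U'U'^*=y=1_I(M),\qquad yp_iy=yM_i\quad(i\leq n).
\end{gather*}
Let $\Gamma$ consist of a test space simulating this presentation, together with $q\wedge q'=0$. The isometry $U'$ ensures that $y\neq0$.

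In any solution, iterating the equation for $h$ and using Lemma~\ref{lem:null} gives
\[
h\ =\ \sum_{t=0}^\infty2^{-t-1}(1_F\circ f^t)(M).
\]
A vector $U\eta$ lies in the range of $q'$ exactly when $\ev{\eta,h\eta}=0$. So $q\wedge q'=0$ if and only if $h$ is injective, that is, if and only if almost every run visits $F$.

Now consider a model of $\Gamma$. Preimages of null sets are null, so almost every run visits $F$ infinitely often. Let $\xi$ be a unit vector with $y\xi=\xi$, and let $\mu$ be the distribution of $M$ in the state $\xi$. Then $\mu$ is concentrated on $I$. Hence $(z(1),\dotsc,z(n))\in X$ for $\mu$-almost every point $z$. Since $\ev{\xi,p_i\xi}=\int z(i)\,d\mu$, Lemma~\ref{lem:barycentre} gives $\Pr(\Gamma)\subseteq X$.

Conversely, let $x$ be the input of an initial run $(z_t)_t$ that visits $F$ infinitely often. On $H\equiv\ell^2\otimes\ell^2$ let $M$ have the value $z_t$ on $\delta_t\otimes\ell^2$, and let $V$ shift the first factor. Define $h$ by the series above. It is injective.

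Identify $H$ with $H\oplus H$, let $U$ be the first inclusion, and take $q,q'$ from Lemma~\ref{lem:angle}. The range of $y$ is $\delta_0\otimes\ell^2$, so $U'$ exists. Let $p_i$ project onto
\[
(\sqrt{x_i}\,\delta_0+\sqrt{1-x_i}\,\delta_1)\otimes\ell^2.
\]
This solves the presentation with $q\wedge q'=0$ and $yp_iy=x_iy$. Both properties survive tensoring with $1\in\mathbb M_N$, so $x\in\Pr(\Gamma)$.
\end{proof}

\begin{remark}
The equation $q\wedge q'=0$ cannot be avoided. For a test space $\Gamma$, the set $\Pr(\Gamma)$ is a continuous image of a weak$^*$ compact set of states on its universal C$^*$-algebra, and so it is compact.
\end{remark}

A Bell experiment gives us no direct access to floors. It does give us a density operator, and we use this in the following form.

\begin{definition}
A \Define{marked test space} is a test space with $\cE\neq\emptyset$, a variable $e$, a set $J\subseteq\cV\setminus\{e\}$ of variables that share no test with $e$, and a set $O\subseteq\cV$ of \Define{public} variables.

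A \Define{packing} consists of a separable Hilbert space $H_0\otimes\CC^2$, a density operator $\rho=\rho_0\otimes\diag(\frac23,\frac13)$, and projections $p_v$ for $v\in\cV$ that commute with $\rho$, such that:
\begin{itemize}
\item $p_e=1\otimes\diag(1,0)$;
\item $p_j\in B(H_0)\otimes1$ for $j\in J$; and
\item $p_vp_w=0$ whenever $v\neq w$ lie in a common test.
\end{itemize}
The packing is \Define{full} when $\sum_{v\in E}p_v=1$ for every test $E$. Its \Define{moments} are $m_{vw}\equiv\tr(\rho p_vp_w)$. Those with $v,w\in O$ are its \Define{public moments}.
\end{definition}

As the projections commute with $\rho$, the moments form a symmetric matrix with entries in $[0,1]$.

\begin{proposition}\label{prop:packing}
Let $X\subseteq[0,1]^n$ be convex and $\Sigma^1_1$. There is a marked test space and an injective rational affine map $x\mapsto m(x)$ on $\R^n$, such that $x\in X$ if and only if $m(x)$ is the matrix of public moments of a full packing.
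\end{proposition}
\begin{proof}
Take the box system of Proposition~\ref{prop:weight}. Extend $\Lambda_K$ by sharp variables $e$, $y$, $a_i,a_i'$ for $i\leq d$, and $q_i,q_i'$ for $i\leq n$, by variables $V_1,V_2$, and by the equations
\begin{gather*}
M_i=(a_i-a_i')^2,\qquad y=1_I(M),\\
yM_i=(q_i-q_i')^2\quad(i\leq n),\\
V_1^*V_1=1-e,\qquad V_2^*V_2=(1-e)1_W(M),\\
V_1V_1^*+V_2V_2^*=e(1-y),\qquad M_iV_l=V_lf_i(M).
\end{gather*}
Take a test space simulating this presentation. Let $J$ consist of the $a_i,a_i'$, and let $O$ consist of $y$ and the $q_i,q_i'$. We may assume that $e$ shares no test with $J$: add tests $\{e,e'\}$ and $\{e',e''\}$ with new variables, and mark the copy $e''$ of $e$.

Define $m(x)$ as follows, where $q$ stands for any $q_i$ or $q_i'$:
\begin{gather*}
m_{yy}=\tfrac13,\qquad m_{yq}=\tfrac16,\qquad m_{qq}=\tfrac12,\\
m_{q_iq_i'}=\tfrac12-\tfrac16x_i.
\end{gather*}
The moment of two such variables with different indices is $\frac14$.

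\emph{Suppose that a full packing has public moments $m(x)$.} By simulation we get a solution of the presentation in the commutant of $\rho$. The $M_i$ lie in $B(H_0)\otimes1$, and we regard them and $y$ as operators on $H_0$. Since $V_l=eV_l(1-e)$, we have $V_l=U_l\otimes\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ for operators $U_l$ on $H_0$. The equations for the $V_l$, and the fact that they commute with $\rho$, become
\begin{equation}\label{eq:branch}
\begin{gathered}
U_1^*U_1=1,\qquad U_2^*U_2=1_W(M),\\
U_1U_1^*+U_2U_2^*=1-y,\\
M_iU_l=U_lf_i(M),\qquad\rho_0U_l=\tfrac12U_l\rho_0.
\end{gathered}
\end{equation}
Put $\Phi(c)\equiv\sum_lU_lcU_l^*$. This is a positive map with $\Phi(1)=1-y$. Hence
\[
\textstyle1\ =\ \sum_{t<T}\Phi^t(y)\ +\ \Phi^T(1),
\]
and the effects $\Phi^T(1)$ decrease to some effect $r$. We have $\rho_0\Phi^T(1)=2^{-T}\Phi^T(\rho_0)$, which has norm at most $2^{-T}$. So $\rho_0r=0$. As $\tr(\rho_0\,\cdot\,)$ preserves infima of decreasing sequences, we conclude that
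\begin{equation}\label{eq:total}
\textstyle1\ =\ \sum_{t=0}^\infty\tr\bigl(\rho_0\Phi^t(y)\bigr).
\end{equation}

To evaluate the terms, put $\Psi(c)\equiv\frac12\sum_lU_l^*cU_l$. By~\eqref{eq:branch} and Lemma~\ref{lem:intertwine},
\begin{align*}
\tr\bigl(\rho_0\Phi(c)c'\bigr)&=\tr\bigl(\rho_0c\Psi(c')\bigr),\\
\Psi(g(M))&=\bigl(b\cdot(g\circ f)\bigr)(M).
\end{align*}
Let $\mu$ be the distribution of $M$ in the state $\rho_0$. Almost every point starts a run, by Lemma~\ref{lem:null} applied to $U_1$. Viewing $w_t$ as a function of the starting point, we get
\[
\textstyle\tr\bigl(\rho_0\Phi^t(y)\bigr)=\tr\bigl(\rho_0y\Psi^t(1)\bigr)=\int_Iw_t\,d\mu.
\]
So~\eqref{eq:total} says that the weight has integral $1$ over $I$. But $\mu(I)=m_{yy}=\frac13$, and the weight is at most $3$ on $I$. Hence $\mu$-almost every initial run has weight $3$, and so has its input in $X$. Finally,
\[
\textstyle3\int_Iz(i)\,d\mu\ =\ 3\tr\bigl(\rho(q_i-q_i')^2\bigr)\ =\ x_i,
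\]
and Lemma~\ref{lem:barycentre} gives $x\in X$.

\emph{Conversely, let $x$ be the input of an initial run $(z_t)_t$ of weight $3$.} The integers $N_t\equiv2^tw_t$ double at the steps in $W$ and stay the same at the others. On $\bigoplus_t\CC^{N_t}$ let $M$ have the value $z_t$, and $\rho_0$ the value $2^{-t}/3$, on the $t$-th summand. Then $\tr\rho_0=1$, and $y$ projects onto the summand with $t=0$.

If $z_t\in W$, let $U_1$ and $U_2$ map the $t$-th summand isometrically onto two orthogonal halves of the next. Otherwise let $U_1$ map it unitarily onto the next, and let $U_2$ vanish on it. Then~\eqref{eq:branch} holds.

For each pair $(a_i,a_i')$ and each pair $(q_i,q_i')$, tensor with a separate qubit in the maximally mixed state, and define the pair by Lemma~\ref{lem:angle}. Tensor with $\CC^2$ in the state $\diag(\frac23,\frac13)$, and define $e$ and $V_l$ as above. This solves the presentation in the commutant of the resulting density operator.

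Each $q_i$ and $q_i'$ has normalised partial trace $\frac12$ over its own qubit, and $\tr(\rho_0yM_i)=x_i/3$. So the public moments are $m(x)$. Simulation, with the maximally mixed state on $\CC^N$, now gives the required full packing.
\end{proof}

\section{Bell experiments}\label{sec:bell}

Two things remain to be done. We must force a state to have a tensor factor $\diag(\frac23,\frac13)$. We must also hide the moments that are not public, since these depend on the run and so cannot be prescribed in advance.

For the first we use a tilted CHSH test~\cite{acin}. The sum of squares below is a variant of those in~\cite{yang,bamps}, chosen so that all statistics are rational. We write $\ev{c}$ for $\ev{\psi,c\psi}$, and keep the notation of Lemma~\ref{lem:mirror}.

\begin{lemma}\label{lem:tilt}
Let $Z,A$ be symmetries on $H$ and let $B_+,B_-$ be symmetries on $K$. Put $S\equiv\frac12(B_++B_-)$ and $T\equiv\frac12(B_+-B_-)$, and suppose that
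\[
\ev{Z}=\tfrac13,\qquad\ev{ZS}=\tfrac79,\qquad\ev{AT}=\tfrac{16}{27}.
\]
\begin{enumerate}
\item $Z$ and $A$ preserve $H_\rho$, and the restriction of $A$ is determined by $\psi$, $Z$ and $B_\pm$.
\item $H_\rho\cong H_0\otimes\CC^2$ in such a way that $Z=1\otimes\diag(1,-1)$, $A=1\otimes\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $\rho=\rho_0\otimes\diag(\frac23,\frac13)$.
\item An operator on $H_\rho$ that commutes with $\rho$ and $A$ lies in $B(H_0)\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $S^2+T^2=1$ and $ST=-TS$. Consider the self-adjoint operators
\begin{align*}
G_1&\equiv Z(\tfrac29+\tfrac67S)+AT,\\
G_2&\equiv A(\tfrac29-\tfrac67S)-ZT.
\end{align*}
The cross terms of their squares cancel, which leaves
\[
G_1^2+G_2^2+\tfrac{26}{49}S^2\ =\ \tfrac{170}{81}.
\]
By Cauchy--Schwarz, $\norm{G_1\psi}\geq\ev{G_1}=\frac43$ and $\norm{S\psi}\geq\ev{ZS}=\frac79$. As $\frac{16}9+\frac{26}{81}=\frac{170}{81}$, both are equalities. So $G_1\psi=\frac43\psi$ and $S\psi=\frac79Z\psi$. Together these give
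\[
T\psi\ =\ \tfrac29A(3-Z)\psi.
\]
Now apply Lemma~\ref{lem:mirror}. It shows that $Z$ preserves $H_\rho$ and commutes with $\rho$. Since $3-Z$ is invertible on $H_\rho$, it also gives the rest of point 1. Moreover,
\begin{equation}\label{eq:scale}
A(3-Z)\rho\ =\ \rho(3-Z)A.
\end{equation}

From $(ST+TS)\psi=0$ we get $(AZ+ZA)(3-Z)\psi=0$, so $A$ and $Z$ anticommute on $H_\rho$. Hence they have the form stated in point 2, and $\rho=\diag(\rho_+,\rho_-)$. Equation~\eqref{eq:scale} then reads $2\rho_+=4\rho_-$, which proves point 2.

Finally, $A\rho A=\frac14\rho(5-3Z)$, and $\rho$ is injective on $H_\rho$. So an operator that commutes with $\rho$ and $A$ also commutes with $Z$. This gives point 3.
\end{proof}

To hide the moments of a packing we mix it with a second one, chosen such that the mixture has fixed moments.

\begin{lemma}\label{lem:decoy}
For each marked test space there is a packing with rational moments $m^*$, and a rational $0<\varepsilon<1$, with the following property. For every packing with moments $m$ there is a packing with moments $m'$ such that
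\[
\varepsilon m+(1-\varepsilon)m'\ =\ m^*.
\]
\end{lemma}
\begin{proof}
Call two distinct variables adjacent when they share a test. The moments of any packing lie in the affine space $L$ of symmetric matrices with $m_{ee}=\frac23$, with $m_{ej}=\frac23m_{jj}$ for $j\in J$, and with $m_{vw}=0$ for adjacent $v,w$. As coordinates on $L$ we can take:
\begin{enumerate}
\item $m_{vv}$ for $v\neq e$;
\item $m_{vw}$ for distinct non-adjacent $v,w\neq e$; and
\item $m_{ev}$ for $v\notin J\cup\{e\}$ not adjacent to $e$.
\end{enumerate}

We construct packings with $H_0=\CC$. Let $Y\subseteq\cV\setminus\{e\}$ be empty, a singleton, or a non-adjacent pair. Put $p_v=1$ for $v\in Y\cap J$, put $p_v=1-p_e$ for $v\in Y\setminus J$, and put $p_v=0$ for all other $v\neq e$. In addition, for each $v$ as in point 3, take the packing with $p_v=p_e$ and all remaining projections zero.

The empty set gives the origin of our coordinates, and the singletons give positive multiples of the basis vectors of type 1. Each other packing has exactly one non-zero coordinate of type 2 or 3, and every such coordinate occurs. So these finitely many rational moment matrices span $L$ affinely, and their average $m^*$ is interior to their convex hull in $L$. By taking direct sums, every point of this hull comes from a packing. Since moments are bounded, the point $(m^*-\varepsilon m)/(1-\varepsilon)$ lies in the hull for all $m$ once $\varepsilon$ is small enough.
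\end{proof}

The experiment must still be able to find the original packing inside the mixture. We therefore split the sign that distinguishes the two parts into three random shares. All three are only ever revealed together with public variables or with whole tests.

\begin{proposition}\label{prop:bell}
For each marked test space there is a $k$ and an injective rational affine map $P$ from the symmetric $O\times O$ matrices to $\R^{64k^2}$, such that $P(m)\in Q_k$ if and only if $m$ is the matrix of public moments of a full packing.
\end{proposition}
\begin{proof}
A measurement with $8$ outcomes is the same as a list of three commuting symmetries. We pad shorter lists with $1$. A \emph{monomial} of a measurement is the product of some of its entries. A correlation is equivalent, by an invertible rational linear map, to the family of \emph{correlators} $\ev{a\otimes b}$. Here $a$ is a monomial of one of Alice's measurements and $b$ of one of Bob's.

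\emph{The experiment.} We name the entries by labels. With $l$ ranging over $1,2,3$, Alice has the measurements
\begin{align*}
&(\phi_l,s_v)\ \text{ for }v\in\cV,&&(A,s_j)\ \text{ for }j\in J,\\
&(\phi_1,\phi_2,s_o)\ \text{ for }o\in O\cup\cE,&&(A,\phi_l).
\end{align*}
Bob has the measurements
\begin{align*}
&(s_v)\ \text{ for }v\in\cV\cup\cE,&&(\phi_l),\\
&(\phi_3,s_o)\ \text{ for }o\in O,&&(B_+),\quad(B_-).
\end{align*}
By repetition we give both parties the same number $k$ of measurements. We call the correlators $\ev{\phi_1\phi_2s\otimes\phi_3s'}$ \emph{special}. In these, $s$ is $1$ or $s_o$ with $o\in O\cup\cE$, and $s'$ is $1$ or $s_o$ with $o\in O$.

\emph{The intended strategies.} Consider a packing with moments $m^*$, together with a symmetry $\phi\in B(H_0)\otimes1$ that commutes with $\rho$ and with all $p_v$. Tensor $H_0$ with two maximally mixed qubits. Let $\phi_1$ and $\phi_2$ be $\diag(1,-1)$ on the first and second of these, and put $\phi_3\equiv\phi\phi_1\phi_2$. Interpret the other labels as
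\begin{gather*}
\textstyle s_v\equiv2p_v-1,\qquad s_E\equiv2\sum_{v\in E}p_v-1,\\
A\equiv1\otimes\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr),\qquad B_\pm\equiv\tfrac19(7s_e\pm4\sqrt2A).
\end{gather*}
Each list then consists of commuting symmetries. Identify the Hilbert--Schmidt operators on $H\equiv H_0\otimes\CC^2$ with $H\otimes\overline H$, and take $\psi\equiv\rho^{1/2}$. Let Alice multiply on the left and Bob on the right. Then
\[
\ev{a\otimes b}\ =\ \tr(\rho^{1/2}a\rho^{1/2}b).
\]
We expand $B_\pm$ and sort the resulting terms by the number of factors $A$.
\begin{itemize}
\item A term with one $A$ has the form $\tr(\rho Ac)$, where $c$ commutes with $\rho$. It vanishes, because $A$ maps the eigenspace of $\rho$ for $\lambda>0$ into the sum of those for $\lambda/2$ and $2\lambda$.
\item A term with two comes from $\ev{Ac\otimes B_\pm}$ with $c\in\{1,s_j,\phi_l\}$. Since $c\in B(H_0)\otimes1$, it contributes $\pm\frac{4\sqrt2}9\cdot\frac{2\sqrt2}3\tr(\rho c)=\pm\frac{16}{27}\tr(\rho c)$.
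\item A term without $A$ has the form $\tr(\rho\chi ss')$. Here $\chi$ is a product of distinct $\phi_l$, and each of $s,s'$ is $1$, some $s_v$ or some $s_E$. Tracing out the two new qubits gives zero, unless $\chi=1$ or $\chi=\phi_1\phi_2\phi_3=\phi$. The last case occurs only in the special correlators.
\end{itemize}
So every correlator that is not special is a rational number determined by $m^*$, and the special ones equal $\tr(\rho\phi ss')$. Write $\tau^*(s,s')$ for $\tr(\rho ss')$, which is also a rational number determined by $m^*$.

\emph{The map $P$.} Let $m$ be a symmetric $O\times O$ matrix, and let $s,s'$ be as in a special correlator. Let $\tau_m(s,s')$ be the value that $\tr(\rho ss')$ would have in a full packing with public moments $m$. Explicitly: replace $s_E$ by $1$ and $s_o$ by $2p_o-1$, expand, and substitute $m_{oo'}$ for $p_op_{o'}$ and $m_{oo}$ for $p_o$.

Let $P(m)$ have the non-special correlators computed above, and the special correlators
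\begin{equation}\label{eq:special}
\ev{\phi_1\phi_2s\otimes\phi_3s'}\ =\ 2\varepsilon\,\tau_m(s,s')-\tau^*(s,s').
\end{equation}
This map is rational and affine. It is injective because $\tau_m$ determines $m$.

Suppose that $m$ comes from a full packing. Take its direct sum, with weights $\varepsilon$ and $1-\varepsilon$, with the packing provided by Lemma~\ref{lem:decoy}. Let $\phi$ be $1$ on the first summand and $-1$ on the second. The intended strategy then satisfies~\eqref{eq:special}, so $P(m)\in Q_k$.

\emph{Recovering a packing.} Now suppose that $P(m)$ is produced by some $\psi\in H\otimes K$ and some measurements, and let $\rho$ be the reduced density operator on $H$. The non-special correlators agree with those of an intended strategy, for instance one with $\phi=-1$.

Consider a label $s_v$, $s_E$ or $\phi_l$. Each of its occurrences on Alice's side has correlator $1$ with each of its occurrences on Bob's side, so all of them agree on $\psi$. By Lemma~\ref{lem:mirror}, Alice's occurrences restrict to one and the same symmetry of $H_\rho$, and this symmetry commutes with $\rho$. We denote it by the label.

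Each occurrence of $A$ satisfies the hypotheses of Lemma~\ref{lem:tilt} with $Z=s_e$. So these also restrict to a single symmetry $A$, and we get a decomposition $H_\rho=H_0\otimes\CC^2$ as in that lemma. From now on we work on $H_\rho$.

Labels that occur together in one of Alice's lists commute. So each $\phi_l$ commutes with $A$ and with all $s_v$ for $v\in\cV$, and $\phi_1$ commutes with $\phi_2$. By Lemma~\ref{lem:tilt}, the $\phi_l$ and the $s_j$ for $j\in J$ lie in $B(H_0)\otimes1$.

Put $p_v\equiv\frac12(1+s_v)$. When each of $s,s'$ is $1$, some $s_v$ or some $s_E$, we have $\tr(\rho ss')=\ev{s\otimes s'}=\tau^*(s,s')$. Therefore $\tr(\rho p_wp_vp_w)=m^*_{vw}=0$ for adjacent $v,w$, and
\[
\textstyle\tr\Bigl(\rho\bigl(s_E+1-2\sum_{v\in E}p_v\bigr)^2\Bigr)\ =\ 0.
\]
As $\rho$ is injective, the $p_v$ form a packing, and $s_E=2\sum_{v\in E}p_v-1$.

It remains to cut out a full packing. The positive operator
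\[
g\ \equiv\ \tfrac14(\phi_1\phi_2+\phi_3)^2
\]
lies in $B(H_0)\otimes1$, and it commutes with $\rho$ and with all $p_v$. Let $s,s'$ be as in a special correlator. Moving Bob's operators to Alice's side shows that this correlator equals $\tr(\rho\phi_1\phi_2ss'\phi_3)$. Since $\phi_3$ commutes with $\rho$ and with $ss'$, equation~\eqref{eq:special} gives
\begin{align*}
\tr(\rho gss')&=\tfrac12\tau^*(s,s')+\tfrac12\ev{\phi_1\phi_2s\otimes\phi_3s'}\\
&=\varepsilon\,\tau_m(s,s').
\end{align*}
Taking $s=s'=1$ shows that $\rho'\equiv\rho g/\varepsilon$ is a density operator. It has the form $\rho_0'\otimes\diag(\frac23,\frac13)$ and commutes with all $p_v$. So restricting to its support gives a packing. This packing is full, because $\tr(\rho's_E)=1$ for every test $E$. The remaining cases of the formula say that its public moments are $m$.
\end{proof}

\section{Main theorems}\label{sec:main}

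Both characterisations now follow quickly.

\begin{theorem}\label{thm:logic}
A set $X\subseteq[0,1]^n$ equals $\Pr(\Gamma)$ for some theory $\Gamma$ if and only if it is convex and effectively analytic.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:upper} and Proposition~\ref{prop:logic}.
\end{proof}

\begin{theorem}\label{thm:bell}
A set $X\subseteq\R^n$ is a rational slice of some $Q_k$ if and only if it is bounded, convex and effectively analytic.
\end{theorem}
\begin{proof}
The set $Q_k$ is bounded, and it is convex and $\Sigma^1_1$ by Lemma~\ref{lem:upper}. Rational slices inherit these properties. Conversely, after a rational affine change of coordinates we may assume that $X\subseteq[0,1]^n$. By Propositions~\ref{prop:packing} and~\ref{prop:bell}, $X$ is then the preimage of $Q_k$ under $x\mapsto P(m(x))$.
\end{proof}

\begin{corollary}
The set of valid rules is $\Pi^1_1$-complete, already for rules with conclusion $0=1$. No recursively enumerable set of first-order sentences true in the Hilbert lattice of $\ell^2$ implies all valid rules, and neither does any $\Sigma^1_1$ set of such sentences.
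\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Let $D\subseteq\N$ be $\Sigma^1_1$-complete. Put $X_j\equiv[0,1]$ if $j\in D$ and $X_j\equiv\emptyset$ otherwise. These sets are convex and uniformly $\Sigma^1_1$, so Proposition~\ref{prop:logic} computes theories $\Gamma_j$ for them. The rule $\Gamma_j\Rightarrow0=1$ is valid if and only if $j\notin D$.

Since proofs are finite, the consequences of a $\Sigma^1_1$ set of sentences form a $\Sigma^1_1$ set. A $\Pi^1_1$-complete set is not $\Sigma^1_1$, which gives the last claim.
\end{proof}

\begin{corollary}
For $x\in[0,1]$ there is a theory with $\Pr(\Gamma)=\{x\}$ if and only if $x$ is hyperarithmetical.
\end{corollary}
\begin{proof}
A singleton is $\Sigma^1_1$ exactly when its element is hyperarithmetical~\cite{moschovakis}.
\end{proof}

\begin{corollary}
For all sufficiently large $k$, the set $Q_k$ is complete analytic, and in particular not Borel. Moreover, deciding whether a rational point belongs to this fixed set is $\Sigma^1_1$-complete.
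\end{corollary}
\begin{proof}
Let $D\subseteq[0,1]$ be $\Sigma^1_1$. The set $X\equiv\conv\{(t,t^2);\ t\in D\}$ is $\Sigma^1_1$ by Carath\'eodory's theorem. Since $t^2$ is strictly convex, $(t,t^2)\in X$ if and only if $t\in D$. By Theorem~\ref{thm:bell}, $D$ is therefore the preimage of $Q_k$ under a quadratic map with rational coefficients, for all large $k$.

For the first claim let $D$ be the set of ill-founded trees, coded as points of the Cantor set. This set is $\Sigma^1_1$ and complete analytic. For the second let $D$ consist of the numbers $2^{-j}$, with $j$ ranging over a $\Sigma^1_1$-complete subset of $\N$. The upper bounds are in Lemma~\ref{lem:upper}.
\end{proof}

\begin{corollary}
For each $n$ there is a $k$ such that every bounded analytic convex subset of $\R^n$ is a slice of $Q_k$.
\end{corollary}
\begin{proof}
There is a $\Sigma^1_1$ set $U\subseteq[0,1]\times[0,1]^n$ whose sections $U_t$ run through all analytic subsets of $[0,1]^n$~\cite{moschovakis}. Apply Theorem~\ref{thm:bell} to $\conv\{(t,t^2,x);\ (t,x)\in U\}$. Fixing the first two coordinates at $(t,t^2)$ leaves $\conv U_t$, and rescaling gives the remaining sets.
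\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined which sets of probabilities can be defined by finitely many equations of quantum logic, and which can be cut out of the set of quantum correlations. Beyond boundedness, convexity and effective analyticity there is no restriction. The limits that single out the real interval in~\cite{www} thus have a much stronger effect in the non-commutative setting. An axiomatisation of infinite-dimensional quantum theory that gets all its inference rules right cannot be both effective and finitary.

Our theorems concern exact probabilities. They do not apply to the closure of $Q_k$, which is all that an experiment of finite precision can see. It would be interesting to characterise the slices of this closure, which will presumably require the methods of~\cite{mipre}. The rules we construct also have premises, and we make no claim about identities without them.

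We have not tried to keep the experiments small. One may ask for the least size at which the set of quantum correlations stops being Borel, and whether two outcomes per measurement suffice.

Lastly, the models in Proposition~\ref{prop:logic} use isometries that are not unitary, so they do not exist in a finite von Neumann algebra. We leave open which sets of probabilities are definable in the projection lattices of II$_1$ factors.

\end{document}
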